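\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\partial_t}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Compressible Brinkman--Forchheimer equations]
{A short proof of asymptotic regularity for slightly compressible
Brinkman--Forchheimer equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalantarov and Zelik proved that the slightly compressible
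Brinkman--Forchheimer equations in a bounded 3D domain, with Dirichlet
boundary conditions and a nonlinearity of at most quintic growth, are
dissipative in $H^2\times H^1$, that a ball of this space attracts all
solutions exponentially, and that global and exponential attractors exist.
We give a short self-contained proof. The solution is split by cutting off
the nonlinearity at one level of $|u|$, which is found by averaging over
dyadic levels. No fractional Sobolev spaces and no bootstrapping are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary ($C^3$ is
enough). We study the long-time behaviour of the system
\begin{equation}\label{bf}
\begin{cases}
\Dt u-\Delta u+\nabla p+f(u)=g,\quad u|_{\partial\Omega}=0,\\
\Dt p+\divv(Du)=0,\quad (u,p)|_{t=0}=(u_0,p_0)
\end{cases}
\end{equation}
for a velocity $u$ and a pressure $p$. The matrix $D$ is constant, symmetric
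and positive definite, and $g\in L^2(\Omega)$.

The system describes a slightly compressible fluid in a porous medium: $D$
comes from the permeability, $\Delta u$ is Brinkman's correction to Darcy's
law, and $f(u)$ is the Forchheimer drag, see \cite{Aul,Brin}. Smooth
attractors for the incompressible model were obtained in \cite{KZ12,SZ}, and
attractors for the slightly compressible 2D Navier--Stokes equations in
\cite{GT}. The pressure in \eqref{bf} does not become smoother in finite time,
so extra regularity can only be asymptotic.

We write $\xi=(u,p)$, mark spaces of functions with zero mean by a bar, and put
$$
E^0=L^2\times\bar L^2,\qquad E=H^1_0\times\bar L^2,\qquad
E^1=(H^2\cap H^1_0)\times\bar H^1 .
$$
Kalantarov and Zelik \cite[Theorems 3.12, 4.2 and 4.4]{KZ} proved that a ball
of $E^1$ attracts all solutions exponentially, that \eqref{bf} is dissipative
in $E^1$, and that it has global and exponential attractors bounded in $E^1$.
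Our aim is a simpler proof of these results, which are Theorems \ref{Th.main}
and \ref{Th.attr} below. The phase space is introduced in \cite{KZ} as $E$,
while the basic estimates there are in the norm of $E^0$, so we treat both.

The main difficulty is the critical quintic growth of $f$. In \cite{KZ} it is
handled in several stages. A nonlinear splitting and an $L^s$ estimate for an
elliptic system with a potential give an exponentially growing bound for a part
of $p$ in $H^\delta$, $\delta<\frac12$. A second splitting, restarted on
consecutive time intervals as in \cite{Z04}, makes this bound uniform. A third
splitting and the transitivity of exponential attraction then lead to $H^1$.
We know of no other proof. The abstract method of Conti and Pata \cite{CP}
shortens arguments of this type for the strongly damped wave equation, but it
also passes through a fractional space and a bootstrap.

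Here we use one family of linear splittings. Let $w$ solve the linear problem
in which the drag is kept only on the set $\{|u|\le N\}$. Then $w$ is bounded in
$H^2$ at once. The remainder $v=u-w$ is driven by the drag on $\{|u|>N\}$. If
$\|w\|_{L^\infty}$ is small compared with $N$, then $v$ is almost equal to $u$
on this set, so the drag has the dissipative sign and $v$ decays. At the
critical growth the available bound is only $\|w\|_{L^\infty}\le CN$. However,
at each moment the required smallness fails for a bounded number of dyadic
levels $N$. Averaging over the levels produces one level that works for all
large times.

Two other parts of the proof also become shorter. The $H^1$ decay of the linear
problem, obtained in \cite{KZ} from separate interior, tangential and normal
estimates, follows from textbook elliptic regularity, the spectral radius
formula and interpolation. The absorbing ball comes from one integration in
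time, in place of a Gronwall lemma with a parameter.

From \cite{KZ} we keep the basic energy identities, the idea of treating
$\Dt u$ as an external force, the operator $\fA$ of Appendix \ref{sA}, and the
construction of the exponential attractor. Our other tools have precedents
too. Splitting a critical nonlinearity by the size of $u$ goes back at least to
\cite{ACH}, and writing it as a potential times $u$ is used in \cite{CP}.
Dyadic pigeonholing is a standard device, see \cite{Tao}. The difference
inequality in \S\ref{s2} is in the spirit of Nakao \cite{Nak}. The link between
$\fA$ and the Lam\'e system is classical for $D=I$ (the Cosserat spectrum
\cite{Mik}), and Danchin and Tolksdorf \cite{DT} use the Lam\'e operator with a
complex coefficient to prove exponential decay for linearized compressible
flows. What seems to be new is the splitting of \S\ref{s3} with its choice of
the level.

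We assume that $f\in C^1(\R^3,\R^3)$ and that
\begin{equation}\label{hyp}
\begin{gathered}
f(u)=\varphi(|u|^2)u,\quad \varphi\in C([0,\infty)),\quad f'(u)\ge-L,\\
cz^l\le\varphi(z)\le Cz^l\quad\text{for all large }z,
\end{gathered}
\end{equation}
where $c,C,L>0$ and $l\in[0,2]$. The hypotheses of \cite{KZ} imply these.
Indeed, they contain the last line of \eqref{hyp} and the bounds
$K-Cz^{-1/2}\le\varphi'(z)\le C(z^{-1/2}+z)$ with $K>0$, and
$f'(u)=\varphi(|u|^2)I+2\varphi'(|u|^2)u\otimes u$.

The norm and the inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$,
and $\|\xi\|_{E^0}^2:=(Du,u)+\|p\|^2$. The closed ball of radius $R$ in $E^1$
is $\BB_R$, and $\dist_X$ is the Hausdorff semidistance in $X$. Generic
positive constants $c,C$ and increasing functions $Q$ depend on $\Omega$, $D$,
$f$ and an upper bound for $\|g\|$. We use the embeddings $H^1\subset L^6$ and
$L^{6/5}\subset H^{-1}$, and the inequalities of Agmon and Ne\v cas
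(see \cite{Tem} and \cite[Chapter II]{Sohr}):
\begin{equation}\label{AN}
\|w\|_{L^\infty}^2\le C\|w\|_{H^1}\|w\|_{H^2},\qquad
\|p\|\le C\|\nabla p\|_{H^{-1}}\quad(p\in\bar L^2).
\end{equation}

Section \ref{s2} contains the basic estimates. The regularity theorem is proved
in \S\ref{s3}, and the attractors are constructed in \S\ref{s4}. Some remarks
follow in \S\ref{s5}, and Appendix \ref{sA} treats the linear problem. No
result of \cite{KZ} is assumed.

\section{Weak solutions, dissipativity and partial smoothing}\label{s2}

Put $m=2l+2\in[2,6]$, $m'=m/(m-1)$ and
$\Phi(u)=\frac12\int_0^{|u|^2}\varphi(z)\,dz$, so that $\Phi'=f$. By
\eqref{hyp},
\begin{equation}\label{growth}
\begin{gathered}
f(u)\cdot Du\ge c|u|^m-C,\qquad |f(u)|\le C(1+|u|^{m-1}),\\
-C\le\Phi(u)\le C(1+|u|^m).
\end{gathered}
\end{equation}

\begin{definition}
A weak solution of \eqref{bf} is a pair $\xi=(u,p)$ which satisfies the
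equations in the sense of distributions and is such that, for every $T$,
$\xi\in L^\infty(0,T;E^0)$ and $u\in L^2(0,T;H^1_0)\cap L^m(0,T;L^m)$.
\end{definition}

For such a pair, $\Dt u\in L^2(0,T;H^{-1})+L^{m'}(0,T;L^{m'})$ and
$\Dt p\in L^2(0,T;L^2)$. Hence $\xi\in C([0,T];E^0)$, and the equations may be
tested with $u$, $Du$ and $p$, see \cite{CV}.

Estimates below are derived for almost every $t$. Those for $\|\xi(t)\|_E$,
$\|\xi(t)\|_{E^1}$ and $\dist_E(\xi(t),\BB_R)$ then hold for every $t$, because
these functionals are lower semicontinuous on $E^0$.

\begin{theorem}\label{Th.wp}
For every $\xi_0\in E^0$, problem \eqref{bf} has a unique weak solution
$\xi(t)=S(t)\xi_0$. Any two solutions satisfy
\begin{equation}\label{lip}
\|\xi_1(t)-\xi_2(t)\|_{E^0}\le Ce^{Kt}\|\xi_1(0)-\xi_2(0)\|_{E^0}
\end{equation}
with a constant $K>0$, and
\begin{equation}\label{dis0}
\|\xi(t)\|_{E^0}^2\le\max\{\|\xi_0\|_{E^0}^2-t,\,0\}+C .
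\end{equation}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Test the equations for $(\bar u,\bar p)=\xi_1-\xi_2$ with
$\bar u$ and $\bar p$. Since $f'\ge-L$,
$$
\frac12\frac d{dt}\big(\|\bar u\|^2+\|\bar p\|^2\big)+\|\nabla\bar u\|^2
\le L\|\bar u\|^2+C\|\bar p\|\,\|\nabla\bar u\|,
$$
and \eqref{lip} follows from the inequalities of Young and Gronwall.

\emph{Existence.} Test \eqref{bf} with $Du$ and $p$. The pressure terms cancel,
and \eqref{growth} gives
\begin{equation}\label{en}
\frac d{dt}\|\xi\|_{E^0}^2+cY\le C,\qquad Y:=\|\nabla u\|^2+\|u\|_{L^m}^m .
\end{equation}
Let $P_n$ be the componentwise projection onto the first $n$ Dirichlet
eigenfunctions; it commutes with $D$. Apply $P_n$ to the first equation and to
$u_0$, and leave the second equation and $p_0$ unchanged. We get an ODE for
$(u_n,p_n)\in P_nL^2\times\bar L^2$ whose solutions obey \eqref{lip} and
\eqref{en}. So they are global and bounded in the class of weak solutions, and
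$\Dt u_n$ is bounded in $L^{m'}(0,T;H^{-1})$. By the Aubin--Lions lemma, a
subsequence of $u_n$ converges almost everywhere. Then
$f(u_n)\rightharpoonup f(u)$ in $L^{m'}$, and the weak limit of $(u_n,p_n)$ is
a solution.

\emph{Dissipativity.} Put $\rho_n=\|\xi(n)\|_{E^0}$, $I=\int_0^1Y\,dt$,
$\psi(t)=6t(1-t)$ and $P=\int_0^1\psi p\,dt$. The first equation gives
$$
\nabla P=\int_0^1\big[\psi'u+\psi(\Delta u-f(u)+g)\big]\,dt .
$$
As $\|f(u)\|_{H^{-1}}\le C\|f(u)\|_{L^{m'}}\le C(1+Y)$, Ne\v cas' inequality
yields $\|P\|\le C(1+I)$. Since $\int_0^1\psi\,dt=1$, we also have
$\|p(s)-P\|\le\int_0^1\|\Dt p\|\,dt\le C(1+I)$ for $s\in[0,1]$. Choosing $s$
with $Y(s)\le I$, we find $\|\xi(s)\|_{E^0}\le C(1+I)$, and so
$\rho_1\le C(1+I)$ by \eqref{en}. On the other hand, \eqref{en} gives
$\rho_1^2+cI\le\rho_0^2+C$. The same holds on each interval $[n,n+1]$, so
$$
\rho_{n+1}^2+c\rho_{n+1}\le\rho_n^2+C .
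$$
Thus either $\rho_{n+1}\le\rho_*:=(C+1)/c$ or $\rho_{n+1}^2\le\rho_n^2-1$. By
induction, $\rho_n^2\le\max\{\rho_*^2,\rho_0^2-n\}$. Together with \eqref{en},
this proves \eqref{dis0}.
\end{proof}

\begin{theorem}\label{Th.sm}
There is $R_0$ such that every weak solution satisfies
\begin{equation}\label{abs}
\|\xi(t)\|_E+\|\Dt\xi(t)\|_{E^0}\le R_0,\qquad
t\ge T_0:=1+\|\xi_0\|_{E^0}^2 .
\end{equation}
If $\xi_0\in E$, respectively $\xi_0\in E^1$, then also
\begin{equation}\label{bdd}
\|\xi(t)\|_E\le Q(\|\xi_0\|_E),\qquad
\|\Dt\xi(t)\|_{E^0}\le Q(\|\xi_0\|_{E^1}),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Q_0$ denote bounds of the form $Q(\|\xi_0\|_{E^0})$. By \eqref{dis0} and
the semigroup property, it suffices to prove \eqref{bdd} on $[0,1]$ and to bound
the left side of \eqref{abs} by $Q_0$ on $[1,2]$. We do this for the Galerkin
solutions, omitting the index $n$; the bounds pass to the limit.

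By \eqref{en}, $\|\xi\|_{E^0}\le Q_0$ on $[0,2]$ and $\int_0^2Y\,dt\le Q_0$.
Put
$$
J=\tfrac12\|\nabla u\|^2+(\Phi(u),1)-(p,\divv u)-(g,u).
$$
Then $\frac14\|\nabla u\|^2-Q_0\le J\le CY+Q_0$. Testing the first equation with
$\Dt u$ gives $J'+\|\Dt u\|^2=(\divv(Du),\divv u)\le CY$. Therefore
\begin{equation}\label{J}
\|\nabla u(t)\|^2+\int_s^t\|\Dt u\|^2\,d\tau\le CY(s)+Q_0,\qquad
0\le s\le t\le2 .
\end{equation}
Next, \eqref{lip} applied to a solution and its time shifts gives
\begin{equation}\label{shift}
\|\Dt\xi(t)\|_{E^0}\le C\|\Dt\xi(\tau)\|_{E^0},\qquad 0\le\tau\le t\le2 .
\end{equation}
The equations show that $\|\Dt\xi(0)\|_{E^0}\le Q(\|\xi_0\|_{E^1})$, so the
choice $s=\tau=0$ proves \eqref{bdd} on $[0,1]$. For general data, choose
$s\le\frac12$ with $Y(s)\le Q_0$. By \eqref{J}, $\|\nabla u\|\le Q_0$ on
$[\frac12,2]$, and $\|\Dt u(\tau)\|\le Q_0$ for some $\tau\in[\frac12,1]$. Since
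$\|\Dt p\|\le C\|\nabla u\|$, estimate \eqref{shift} gives
$\|\Dt\xi\|_{E^0}\le Q_0$ on $[1,2]$.
\end{proof}

\section{Asymptotic regularity}\label{s3}

With $\Dt u$ bounded in $L^2$, we may compare \eqref{bf} with the linear problem
\begin{equation}\label{lin}
-\Delta w+\nabla r=F(t),\quad \Dt r+\divv(Dw)=0,\quad
w|_{\partial\Omega}=0,\quad r|_{t=0}=r_0 .
\end{equation}
For $\beta>0$ and a function $y\ge0$ of time, set
$$
M_\beta y(t)=y(t)+\int_0^te^{-\beta(t-s)}y(s)\,ds .
$$
The following lemma is proved in Appendix \ref{sA}.

\begin{lemma}\label{Lem.lin}
There is $\alpha=\alpha(\Omega,D)>0$ with the following property. Let
$j\in\{0,1\}$, $r_0\in\bar H^j$ and $F\in L^\infty(\R_+;H^{j-1})$. Then
\eqref{lin} has a unique solution with $r\in W^{1,\infty}_{loc}(\R_+;\bar H^j)$,
and
$$
\|w(t)\|_{H^{j+1}}^2+\|r(t)\|_{H^j}^2\le
Ce^{-\alpha t}\|r_0\|_{H^j}^2+CM_\alpha\big[\|F\|_{H^{j-1}}^2\big](t).
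$$
\end{lemma}

Consider a solution of \eqref{bf} and a splitting $p(0)=q_0+r_0$, with
$q_0\in\bar L^2$ and $r_0\in\bar H^1$, such that
\begin{equation}\label{R}
\|\xi(t)\|_E+\|\Dt\xi(t)\|_{E^0}\le R\quad(t\ge0),\qquad
\|q_0\|\le R,\quad\|r_0\|_{H^1}\le R .
\end{equation}
Up to the end of Corollary \ref{Cor.split}, constants may depend on $R$, but not
on the solution, on $t$, or on the integers $k$ and $n$.

Put $a=\varphi(|u|^2)+L$ and $h=g-\Dt u+Lu$. Since $f(0)=0$ and $f'\ge-L$, we
have $\varphi\ge-L$. The first equation of \eqref{bf} becomes
$$
-\Delta u+\nabla p+au=h,\qquad 0\le a\le C(1+|u|^4),
$$
and $\|h\|+\|a\|_{L^{3/2}}+\|au\|_{L^{6/5}}\le C$.

For $k=1,2,\dots$, let $(w_k,r_k)$ be the solution of \eqref{lin} with
$$
F=h-\one_{\{|u|\le2^k\}}\,au .
$$
The remainder $(v_k,q_k)=(u-w_k,p-r_k)$ solves
\begin{equation}\label{v}
-\Delta v_k+\nabla q_k+\one_{\{|u|>2^k\}}\,au=0,\qquad
\Dt q_k+\divv(Dv_k)=0,
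\end{equation}
with $v_k|_{\partial\Omega}=0$ and $q_k(0)=q_0$. Lemma \ref{Lem.lin} with $j=0$
gives
\begin{equation}\label{low}
\|(w_k,r_k)\|_E+\|(v_k,q_k)\|_E\le C .
\end{equation}
To estimate $(w_k,r_k)$ in $E^1$, introduce
$$
y_k(t)=16^{-k}\Big(1+\int_{\{|u(t)|\le2^k\}}|u(t)|^{10}\,dx\Big).
$$
Since $\sum_{k:\,2^k\ge|u|}16^{-k}\le2|u|^{-4}$, we have
\begin{equation}\label{sum}
\sum_{k\ge1}y_k(t)\le1+2\|u(t)\|_{L^6}^6\le C .
\end{equation}
Also $1+\|F\|^2\le C16^ky_k$. Lemma \ref{Lem.lin} with $j=1$, Agmon's inequality
and \eqref{low} therefore give
\begin{equation}\label{high}
\|w_k\|_{L^\infty}^4+\|(w_k,r_k)\|_{E^1}^2\le C16^kM_\alpha y_k\le C16^k .
\end{equation}

Let $d_-$ and $d_+$ be the smallest and the largest eigenvalue of $D$, and put
$\theta=d_-/(2d_+)\le\frac12$. By \eqref{high}, we can fix $\kappa=\kappa(R)>0$
such that
\begin{equation}\label{good}
M_\alpha y_k(t)\le\kappa\quad\Longrightarrow\quad
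\|w_k(t)\|_{L^\infty}\le\theta2^k .
\end{equation}
Call the level $k$ \emph{good} at time $t$ if $M_\alpha y_k(t)\le\kappa$, and
\emph{bad} otherwise. Put $\chi_k(t)=0$ in the first case and $\chi_k(t)=1$ in
the second. By \eqref{sum}, the number of bad levels is bounded:
\begin{equation}\label{count}
\sum_{k\ge1}\chi_k(t)\le\kappa^{-1}M_\alpha\Big[\sum_{k\ge1}y_k\Big](t)\le C .
\end{equation}
We first show that the remainder decays while its level is good.

\begin{proposition}\label{Prop.dec}
There is $\beta=\beta(R)\in(0,\alpha]$ such that, for all $k$,
\begin{equation}\label{dec}
\frac d{dt}\|q_k\|^2+\beta\|q_k\|^2\le C\chi_k,\qquad
\|v_k\|_{H^1}^2\le C\|q_k\|^2+C\chi_k .
\end{equation}
\end{proposition}

\begin{proof}
If $\chi_k(t)=1$, both inequalities follow from \eqref{low} and the identity
$\frac d{dt}\|q_k\|^2=-2(q_k,\divv(Dv_k))$. Let $\chi_k(t)=0$. On the set
$\{|u|>2^k\}$ we have $|w_k|\le\theta|u|$ by \eqref{good}. Hence, on this set,
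$$
u\cdot Dv_k\ge(d_--\theta d_+)|u|^2\ge0,\qquad |u|\le2|v_k| .
$$
Test \eqref{v} with $Dv_k$. The term containing $a$ is nonnegative, so
$$
d_-\|\nabla v_k\|^2\le(q_k,\divv(Dv_k))=-\frac12\frac d{dt}\|q_k\|^2 .
$$
In particular, $\|\nabla v_k\|\le C\|q_k\|$. Conversely, \eqref{v} and the
inequalities of Ne\v cas and H\"older give
$$
\|q_k\|\le C\|\nabla v_k\|+C\|a\|_{L^{3/2}}\|v_k\|_{L^6}\le C\|\nabla v_k\| .
$$
These estimates prove \eqref{dec}.
\end{proof}

The levels that are bad may change with time. The next proposition finds one
that eventually stays good.

\begin{proposition}\label{Prop.level}
There are $n$ and $T$, depending only on $R$, such that $\chi_n(t)=0$ for
$t\ge T$. If $q_0=0$, one can take $T=0$.
\end{proposition}

\begin{proof}
Let $1\le k\le n$. By \eqref{high}, $\|w_k\|_{L^\infty}\le C2^k$, so at each
point either $|u|\le C2^k$ or $|u|\le2|v_k|$. Therefore
$$
\int_{\{|u|\le2^n\}}|u|^{10}\,dx\le C16^k\|u\|_{L^6}^6+C16^n\|v_k\|_{L^6}^6 .
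$$
Divide by $16^n$, use \eqref{low}, and apply Gronwall's inequality to
\eqref{dec}:
$$
y_n\le C16^{k-n}+C\|v_k\|_{H^1}^2
\le C16^{k-n}+Ce^{-\beta t}\|q_0\|^2+CM_\beta\chi_k .
$$
Now average over $k=1,\dots,n$. By \eqref{count},
$$
y_n(t)\le\frac Cn+Ce^{-\beta t}\|q_0\|^2,\qquad\text{and so}\qquad
M_\alpha y_n(t)\le\frac Cn+C(1+t)e^{-\beta t}\|q_0\|^2 .
$$
Choose $n$ so that the first term in the last bound is at most $\kappa/2$, and
$T$ so that the second term is at most $\kappa/2$ for $t\ge T$.
\end{proof}

\begin{corollary}\label{Cor.split}
Let a solution satisfy $\|\xi(t)\|_E+\|\Dt\xi(t)\|_{E^0}\le R$ for $t\ge0$. Then
there are $C$ and $\beta>0$, depending only on $R$, such that
$$
\dist_E(\xi(t),\BB_C)\le Ce^{-\beta t/2},\qquad t\ge0 .
$$
If in addition $\|p(0)\|_{H^1}\le R$, then $\xi(t)\in\BB_C$ for all $t\ge0$.
\end{corollary}

\begin{proof}
Take $(q_0,r_0)=(p(0),0)$, and fix $n$ and $T$ as in Proposition
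\ref{Prop.level}. The pair $(w_n,r_n)$ is bounded in $E^1$ by \eqref{high}. The
pair $(v_n,q_n)$ is bounded in $E$ by \eqref{low}, and
$\|(v_n,q_n)\|_E^2\le Ce^{-\beta(t-T)}$ for $t\ge T$ by \eqref{dec}. For the
second claim take $(q_0,r_0)=(0,p(0))$. Then $\chi_n\equiv0$, so \eqref{dec}
gives $q_n\equiv0$ and $v_n\equiv0$. Thus $\xi=(w_n,r_n)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{Th.main}
Let \eqref{hyp} hold, and let $X=E^0$ or $X=E$. There are $R_*,\gamma>0$ and an
increasing function $Q$ such that, for every bounded set $B\subset X$,
\begin{equation}\label{attr}
\dist_X(S(t)B,\BB_{R_*})\le Q(\|B\|_X)e^{-\gamma t},\qquad t\ge0 .
\end{equation}
Moreover, $S(t)E^1\subset E^1$ and
\begin{equation}\label{dis1}
\|S(t)\xi_0\|_{E^1}\le Q(\|\xi_0\|_{E^1})e^{-\alpha t/2}+R_*,\qquad t\ge0 .
\end{equation}
These constants and $Q$ depend on $g$ only through an upper bound for $\|g\|$.
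\end{theorem}

\begin{proof}
By \eqref{abs}, Corollary \ref{Cor.split} applies to $\xi(T_0+\cdot)$ with
$R=R_0$. On $[0,T_0]$ the solution is bounded in $X$ by \eqref{dis0} or
\eqref{bdd}. This proves \eqref{attr}.

Let $\xi_0\in E^1$, and let $Q_1$ denote bounds of the form
$Q(\|\xi_0\|_{E^1})$. By \eqref{bdd}, the second part of Corollary
\ref{Cor.split} applies with $R=Q_1$, so $\|\xi(t)\|_{E^1}\le Q_1$ for all
$t\ge0$. By \eqref{attr}, we can write $u(t)=v+w$ with $\|w\|_{H^2}\le C$ and
$\|v\|_{H^1}\le Q_1e^{-\gamma t}$. Then $\|v\|_{H^2}\le Q_1$, and Agmon's
inequality gives
$$
\|u(t)\|_{L^\infty}\le C+Q_1e^{-\gamma t/2}.
$$
Together with \eqref{abs}, this shows that $F=g-\Dt u-f(u)$ satisfies
$\|F(t)\|\le C$ after some time $T_1\le Q_1$, with $C$ independent of $\xi_0$.
Lemma \ref{Lem.lin}, applied from the time $T_1$, gives
$\|\xi(t)\|_{E^1}\le Q_1e^{-\alpha(t-T_1)/2}+C$ for $t\ge T_1$. Enlarging $Q$ and
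$R_*$, we obtain \eqref{dis1}.
\end{proof}

\section{Attractors}\label{s4}

\begin{definition}
A compact set $\mathcal A\subset X$ is the global attractor of $S(t)$ in $X$ if
$S(t)\mathcal A=\mathcal A$ for $t\ge0$ and $\dist_X(S(t)B,\mathcal A)\to0$ as
$t\to\infty$ for every bounded $B\subset X$. A compact set $\mathcal M\subset X$
is an exponential attractor if $S(t)\mathcal M\subset\mathcal M$ for $t\ge0$,
the box-counting dimension of $\mathcal M$ is finite, and
$\dist_X(S(t)B,\mathcal M)\le Q(\|B\|_X)e^{-\nu t}$ for some $\nu>0$ and every
bounded $B\subset X$.
\end{definition}

We use the following criterion of Efendiev, Miranville and Zelik \cite{EMZ}.

\begin{lemma}\label{Lem.emz}
Let a Banach space $V$ be compactly embedded in a Banach space $H$, and let
$\BB\subset H$ be closed and bounded. Let $S=S_0+S_1$ map $\BB$ into itself,
where $S_0:\BB\to H$ has Lipschitz constant less than $\frac12$ and $S_1$ is
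Lipschitz from $(\BB,\|\cdot\|_H)$ to $V$. Then there is a compact set
$\mathcal M_d\subset\BB$ of finite box-counting dimension in $H$ such that
$S\mathcal M_d\subset\mathcal M_d$ and
$\dist_H(S^n\BB,\mathcal M_d)\le Ce^{-\nu n}$ for some $\nu>0$.
\end{lemma}

\begin{theorem}\label{Th.attr}
Let \eqref{hyp} hold. There are bounded sets $\mathcal A,\mathcal M\subset E^1$
which are the global attractor and an exponential attractor of $S(t)$, both in
$E^0$ and in $E$. The set $\mathcal A$ consists of the values at $t=0$ of all
solutions that are defined and bounded on $\R$.
\end{theorem}

\begin{proof}
\emph{Step 1. The global attractor in $E^0$.} The maps $S(t)$ are continuous by
\eqref{lip}, and $\BB_{R_*}$ is a compact attracting set by \eqref{attr}. Such a
semigroup has a global attractor, which lies in the attracting set and has the
stated description, see \cite{BV,CV}.

\emph{Step 2. A discrete exponential attractor.} Let $\Sigma(t)$ be the linear
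semigroup generated by \eqref{bf} with $f(u)=u$ and $g=0$. This case is covered
by \eqref{hyp} with $l=0$. Applying \eqref{dis0} to data of norm $\sqrt t$, we
get $\|\Sigma(t)\|_{E^0\to E^0}\le Ct^{-1/2}$. Put $\BB=\BB_{R_*+1}$ and, using
\eqref{dis1}, fix $T$ such that
$$
S(T)\BB\subset\BB,\qquad \|\Sigma(T)\|_{E^0\to E^0}\le\tfrac14 .
$$
Let $\xi_1,\xi_2$ be solutions starting in $\BB$. Put $\zeta=\xi_1(0)-\xi_2(0)$,
$(\hat u,\hat p)=\Sigma(t)\zeta$ and
$(\tilde u,\tilde p)=\xi_1-\xi_2-\Sigma(t)\zeta$. The last pair vanishes at
$t=0$ and solves
$$
\Dt\tilde u-\Delta\tilde u+\nabla\tilde p=F:=\hat u-f(u_1)+f(u_2),\qquad
\Dt\tilde p+\divv(D\tilde u)=0 .
$$
By \eqref{dis1}, $u_1$ and $u_2$ are uniformly bounded in $L^\infty$, so
\eqref{lip} gives $\|F\|\le C\|\zeta\|_{E^0}$ on $[0,T]$. By \eqref{dis1} and
\eqref{bdd}, $(\tilde u,\tilde p)$ is bounded in $E^1$ and $\Dt\tilde u$ is
bounded in $L^2$. We may therefore test the first equation with
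$-\Delta\tilde u$ and the gradient of the second with $\nabla\tilde p$:
$$
\frac12\frac d{dt}\big(\|\nabla\tilde u\|^2+\|\nabla\tilde p\|^2\big)
+\|\Delta\tilde u\|^2\le C\|\Delta\tilde u\|\big(\|\nabla\tilde p\|+\|F\|\big).
$$
It follows that $\|\nabla\tilde u(T)\|+\|\nabla\tilde p(T)\|\le
C\|\zeta\|_{E^0}$. So Lemma \ref{Lem.emz} applies to $S(T)$, with $H=E^0$,
$V=H^1_0\times\bar H^1$ and $S_0=\Sigma(T)$.

\emph{Step 3. Continuous time.} Put
$\mathcal M=\bigcup_{0\le t\le T}S(t)\mathcal M_d$. This set is positively
invariant, and it is bounded in $E^1$ by \eqref{dis1}. By \eqref{lip} and
\eqref{bdd}, the map $(t,\xi)\mapsto S(t)\xi$ is Lipschitz on $[0,T]\times\BB$
in the metric of $E^0$. Hence $\mathcal M$ is compact, has finite dimension, and
attracts $\BB$ at some exponential rate $\nu>0$. For a bounded set
$B\subset E^0$, estimates \eqref{lip} and \eqref{attr} now give, as in
\cite{FGMZ},
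$$
\dist_{E^0}(S(t+s)B,\mathcal M)\le
Ce^{Ks}Q(\|B\|_{E^0})e^{-\gamma t}+Ce^{-\nu s}.
$$
The choice $s=\gamma t/(2K)$ shows that $\mathcal M$ attracts $B$ exponentially.

\emph{Step 4. The space $E$.} Let $\mathcal C$ be $\mathcal A$ or $\mathcal M$.
Since $\|\zeta\|_E^2\le C\|\zeta\|_{E^0}\|\zeta\|_{E^1}$ for $\zeta\in E^1$, the
set $\mathcal C$ is compact in $E$, and its dimension in $E$ is at most twice
its dimension in $E^0$. For $\xi\in E$ and $d=\dist_E(\xi,\BB_{R_*})$, the same
inequality gives
$$
\dist_E(\xi,\mathcal C)\le d+C\big(d+\dist_{E^0}(\xi,\mathcal C)\big)^{1/2}.
$$
The attraction properties in $E$ thus follow from those in $E^0$ and from
\eqref{attr} with $X=E$.
\end{proof}

\section{Concluding remarks}\label{s5}

\begin{remark}
Propositions \ref{Prop.dec} and \ref{Prop.level} use nothing about $f$ except
the bounds $0\le a\le C(1+|u|^4)$ on the scalar coefficient $a$. In particular,
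they need no estimate of $f(u_1)-f(u_2)$ and no sign condition on $Df'(u)$.
This is why a general matrix $D$ costs nothing, and why the critical and
subcritical cases need not be separated.
\end{remark}

\begin{remark}
The quintic bound is used in an essential way in \eqref{sum}, and we make no
claim about faster growth. We have also not treated the variant of \eqref{bf}
with a convective term, which is discussed in the last section of \cite{KZ}.
\end{remark}

\appendix

\section{The linear problem}\label{sA}

Here we prove Lemma \ref{Lem.lin}. We need the standard regularity theorem for
strongly elliptic systems \cite[Theorems 4.16 and 4.18]{McL}, and only for
constant coefficients. Let $\mathcal L=-\sum A_{ik}\partial_i\partial_k$, where
the complex $3\times3$ matrices $A_{ik}$ satisfy
$$
\Rea\sum\zeta_i\zeta_kA_{ik}\eta\cdot\bar\eta\ge c|\zeta|^2|\eta|^2,\qquad
\zeta\in\R^3,\ \eta\in\mathbb C^3 .
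$$
If $w\in H^1_0$ and $\mathcal Lw\in H^j$ with $j\in\{0,1\}$, then
$w\in H^{j+2}$. In particular, the inverse $G$ of the Dirichlet operator
$-\Delta$ is bounded from $H^{j-1}$ to $H^{j+1}\cap H^1_0$ for $j=0,1,2$.

Problem \eqref{lin} is equivalent to
\begin{equation}\label{ode}
w=G(F-\nabla r),\qquad \Dt r+\fA r=-\divv(DGF),\qquad r(0)=r_0,
\end{equation}
where $\fA r:=-\divv(DG\nabla r)$. The operator $\fA$ is bounded on $\bar H^j$
for $j=0,1,2$.

\begin{proposition}\label{Prop.A}
There is $\alpha>0$ such that
$\|e^{-t\fA}\|_{\bar H^j\to\bar H^j}\le Ce^{-\alpha t}$ for $j=0,1$ and $t\ge0$.
\end{proposition}

\begin{proof}
For real $r,s\in\bar L^2$, we have
$(\fA r,s)=\sum_i(D\partial_iG\nabla r,\partial_iG\nabla s)$. So $\fA$ is
self-adjoint on $\bar L^2$, and Ne\v cas' inequality gives
$(\fA r,r)\ge c\|\nabla r\|_{H^{-1}}^2\ge\mu\|r\|^2$ for some $\mu>0$. Hence
\begin{equation}\label{A0}
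\|e^{-t\fA}\|_{\bar L^2\to\bar L^2}\le e^{-\mu t}.
\end{equation}

Now complexify the spaces, and let $\Rea\lambda>0$ and $b\in\bar H^2$. The
equation $\lambda r+\fA r=b$ has a unique solution $r\in\bar L^2$. With
$w=-G\nabla r\in H^1_0$, it reads
$$
r=\lambda^{-1}(b-\divv(Dw)),\qquad -\Delta w+\nabla r=0 .
$$
Eliminating $r$ and multiplying by $D$, we get
$$
-D\Delta w-\lambda^{-1}D\nabla\divv(Dw)=-\lambda^{-1}D\nabla b\in H^1 .
$$
This system is strongly elliptic, since the real part of its symbol form is
$$
|\zeta|^2D\eta\cdot\bar\eta+\Rea(\lambda^{-1})\,|D\zeta\cdot\eta|^2
\ge d_-|\zeta|^2|\eta|^2 .
$$
Therefore $w\in H^3$ and $r\in\bar H^2$. Thus $\lambda+\fA$ is invertible on
$\bar H^2$ whenever $\Rea\lambda>0$. By the spectral mapping theorem, $e^{-\fA}$
has spectral radius at most one on $\bar H^2$. The spectral radius formula then
gives
\begin{equation}\label{A2}
\|e^{-t\fA}\|_{\bar H^2\to\bar H^2}\le Ce^{\mu t/2}.
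\end{equation}

Let $\Pi$ be the operator that subtracts the mean value. Since
$[L^2,H^2]_{1/2}=H^1$, interpolation between \eqref{A0} and \eqref{A2} shows that
the norm of $e^{-t\fA}\Pi$ on $H^1$ is at most $Ce^{-\mu t/4}$. So we can take
$\alpha=\mu/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem.lin}]
The equation for $r$ in \eqref{ode} is a linear ODE in $\bar H^j$ with a bounded
operator, so it has a unique solution. By Duhamel's formula and Proposition
\ref{Prop.A},
$$
\|r(t)\|_{H^j}\le Ce^{-\alpha t}\|r_0\|_{H^j}
+C\int_0^te^{-\alpha(t-s)}\|F(s)\|_{H^{j-1}}\,ds .
$$
Also $\|w\|_{H^{j+1}}\le C(\|r\|_{H^j}+\|F\|_{H^{j-1}})$. Squaring these bounds
and applying the Cauchy--Schwarz inequality to the integral proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACH} J. Arrieta, A. Carvalho and J. Hale, \emph{A damped hyperbolic
equation with critical exponent}, Comm. Partial Differential Equations
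\textbf{17} (1992), 841--866.

\bibitem{Aul} E. Aulisa, L. Bloshanskaya, L. Hoang and A. Ibragimov,
\emph{Analysis of generalized Forchheimer flows of compressible fluids in porous
media}, J. Math. Phys. \textbf{50} (2009), 103102.

\bibitem{BV} A. Babin and M. Vishik, \emph{Attractors of Evolution Equations},
North-Holland, Amsterdam, 1992.

\bibitem{Brin} H. Brinkman, \emph{A calculation of the viscous force exerted by
a flowing fluid on a dense swarm of particles}, Appl. Sci. Res. \textbf{1}
(1949), 27--34.

\bibitem{CV} V. Chepyzhov and M. Vishik, \emph{Attractors for Equations of
Mathematical Physics}, Amer. Math. Soc., Providence, 2002.

\bibitem{CP} M. Conti and V. Pata, \emph{On the regularity of global
attractors}, Discrete Contin. Dyn. Syst. \textbf{25} (2009), 1209--1217;
arXiv:0901.3607.

\bibitem{DT} R. Danchin and P. Tolksdorf, \emph{Critical regularity issues for
the compressible Navier--Stokes system in bounded domains}, arXiv:2201.03823.

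\bibitem{EMZ} M. Efendiev, A. Miranville and S. Zelik, \emph{Exponential
attractors for a nonlinear reaction-diffusion system in $\R^3$}, C. R. Acad.
Sci. Paris S\'er. I Math. \textbf{330} (2000), 713--718.

\bibitem{FGMZ} P. Fabrie, C. Galusinski, A. Miranville and S. Zelik,
\emph{Uniform exponential attractors for a singularly perturbed damped wave
equation}, Discrete Contin. Dyn. Syst. \textbf{10} (2004), 211--238.

\bibitem{GT} J.-M. Ghidaglia and R. Temam, \emph{Long time behavior for partly
dissipative equations: the slightly compressible 2D-Navier--Stokes equations},
Asymptotic Anal. \textbf{1} (1988), 23--49.

\bibitem{KZ12} V. Kalantarov and S. Zelik, \emph{Smooth attractors for the
Brinkman--Forchheimer equations with fast growing nonlinearities}, Commun. Pure
Appl. Anal. \textbf{11} (2012), 2037--2054.

\bibitem{KZ} V. Kalantarov and S. Zelik, \emph{Asymptotic regularity and
attractors for slightly compressible Brinkman--Forchheimer equations}, Appl.
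Math. Optim. (2021), doi:10.1007/s00245-020-09742-8. Theorem numbers refer to
arXiv:2006.08382.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{Mik} S. Mikhlin, \emph{The spectrum of a family of operators in the
theory of elasticity}, Russian Math. Surveys \textbf{28} (1973), no.~3, 45--88.

\bibitem{Nak} M. Nakao, \emph{A difference inequality and its application to
nonlinear evolution equations}, J. Math. Soc. Japan \textbf{30} (1978),
747--762.

\bibitem{Sohr} H. Sohr, \emph{The Navier--Stokes Equations. An Elementary
Functional Analytic Approach}, Birkh\"auser, Basel, 2001.

\bibitem{SZ} D. Stone and S. Zelik, \emph{The non-autonomous
Navier--Stokes--Brinkman--Forchheimer equation with Dirichlet boundary
conditions: dissipativity, regularity, and attractors}, arXiv:2210.05580.

\bibitem{Tao} T. Tao, \emph{Exploring the toolkit of Jean Bourgain}, Bull. Amer.
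Math. Soc. \textbf{58} (2021), 155--171.

\bibitem{Tem} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in
Mechanics and Physics}, 2nd ed., Springer, New York, 1997.

\bibitem{Z04} S. Zelik, \emph{Asymptotic regularity of solutions of a
nonautonomous damped wave equation with a critical growth exponent}, Commun.
Pure Appl. Anal. \textbf{3} (2004), 921--934.

\end{thebibliography}

\end{document}
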